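\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ellhat}{\hat\ell}
\newcommand{\dact}{\mathbin{\hat\circ}}
\newcommand{\push}{\mathbin{\triangleright}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}
\title{Atoms of twisted involutions and Bruhat order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamaker, Marberg, and Pawlowski showed that the atoms of a twisted involution $y$ in a finite Coxeter group are the shortest solutions $w$ of the Bruhat inequality $w^*y\leq w$. We give a short proof that uses only the lifting and subword properties of the Bruhat order. The argument works in every Coxeter group and for atoms relative to any twisted involution, so it also proves the generalization conjectured by those authors. As an application, we recover their classification of relative atoms in type $A$ by counting inversions.
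\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Fix a Coxeter system $(W,S)$, with length function $\ell$ and Bruhat order $\leq$, and an automorphism $w\mapsto w^*$ of $W$ that preserves $S$ and squares to the identity. Put
\[ \overline w=(w^*)^{-1} \qquad\text{and}\qquad \I_*=\{y\in W:\overline y=y\}. \]
The elements of $\I_*$ are the \emph{twisted involutions}. The map $w\mapsto\overline w$ reverses products and preserves both $\ell$ and $\leq$.

The \emph{Demazure product} $\circ$ is the associative product on $W$, with identity $1$, in which
\[ w\circ s=\max(w,ws)\qquad\text{and}\qquad s\circ w=\max(w,sw)\qquad\text{for }w\in W,\ s\in S; \]
see \cite[\S3]{KM}. Since $\overline{u\circ v}=\overline v\circ\overline u$, the formula
\[ x\dact w=\overline w\circ x\circ w \]
defines a right action of the monoid $(W,\circ)$ on $\I_*$.

\begin{definition}
Let $x,y\in\I_*$. The \emph{atoms} of $y$ relative to $x$ are the shortest elements $w\in W$ with $x\dact w=y$. They form a set $\cA_*(x,y)$, which may be empty, and we put $\cA_*(y)=\cA_*(1,y)$. An \emph{involution word} of $y$ is a shortest sequence $(s_1,\dots,s_k)$ in $S$ with $y=1\dact s_1\dact\cdots\dact s_k$, where the operations are performed from left to right. Its length is denoted $\ellhat(y)$.
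\end{definition}

Every twisted involution has an involution word (see Lemma~\ref{down-lem}), so $\ellhat(y)$ is defined and $\cA_*(y)$ is nonempty. These words go back to Richardson and Springer \cite{RS} and were studied in general Coxeter groups by Hultman \cite{H1,H2,H3}. Our terminology follows Hamaker, Marberg, and Pawlowski \cite{HMP}, whose first main theorem describes atoms without reference to the Demazure product.

\begin{theorem*}[Hamaker, Marberg, and Pawlowski \cite{HMP}]
Suppose $W$ is finite and $y\in\I_*$. Then $\cA_*(y)$ is the set of shortest $w\in W$ such that $w^*y\leq w$.
\end{theorem*}

They conjecture \cite[Conjecture 4.2]{HMP} that in any Coxeter group, each nonempty set $\cA_*(x,y)$ consists of the shortest solutions of $w^*y\leq xw$. Their Theorem 4.12, which contains the statement above, confirms this when $W$ is finite with longest element $w_0$ and either $\ell(x)=\ellhat(x)$ or $\ell(w_0)-\ell(y)=\ellhat(w_0)-\ellhat(y)$. The proof first treats $x=1$ and $y=w_0$. It then proceeds by a downward induction on $y$, a second induction on $x$, and a duality between two diagram automorphisms. We know of no other proof, and of no earlier proof of the conjecture.

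\subsection{Results}

Our main result needs no hypothesis on $W$, $x$, or $y$.

\begin{theorem}\label{main-thm}
Let $x,y\in\I_*$ and $w\in W$.
\begin{enumerate}
\item[(a)] If $w^*y\leq xw$ then $\ell(w)\geq\ellhat(y)-\ellhat(x)$.
\item[(b)] One has $w\in\cA_*(x,y)$ if and only if $w^*y\leq xw$ and $\ell(w)=\ellhat(y)-\ellhat(x)$.
\end{enumerate}
\end{theorem}

When an atom exists, the bound in (a) is attained. This gives the theorem quoted above, its extension \cite[Theorem 4.12]{HMP}, and the conjecture.

\begin{corollary}
If $\cA_*(x,y)$ is nonempty, as it always is for $x=1$, then it is the set of shortest $w\in W$ such that $w^*y\leq xw$.
\end{corollary}

\begin{example}
Let $W=\langle s,t\rangle$ be the infinite dihedral group, with $*=\mathrm{id}$ and $y=sts$. For $w=1,s,t,st,ts$ the products $wy$ are $sts,\ ts,\ tsts,\ ststs,\ s$. Only the last satisfies $wy\leq w$, so $\cA_*(y)=\{ts\}$.
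\end{example}

The idea of the proof is to move $w^*$ to the other side of the inequality. Bruhat order is not invariant under multiplication, but an inequality survives if we multiply its smaller side in the group and its larger side in the monoid. Thus
\[ w^*y\leq xw\qquad\Longrightarrow\qquad y\leq\overline w\circ x\circ w=x\dact w, \]
and it remains only to compare the values of $\ellhat$. Two special cases of this implication occur in \cite{HMP}: the case $x=1$, $y=w_0$ in the proof of Theorem 4.9, and the case in which $w$ is already an atom relative to $x$ in Proposition 4.6(a). Our observation is that it holds for every $w$, which removes the need for a longest element and for the inductions that start from it.

Section~\ref{prelim-sect} proves the three known lemmas that we need, and Section~\ref{bruhat-sect} proves Theorem~\ref{main-thm}. Section~\ref{typeA-sect} is an application. There we use Theorem~\ref{main-thm} to give a short proof of the second main theorem of \cite{HMP}, the classification of relative atoms in the symmetric group. We do not revisit the results of \cite{HMP} on Hecke atoms or on braid relations; the latter were sharpened by Hansson and Hultman \cite{HH}.

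\section{Preliminaries}\label{prelim-sect}

We assume two textbook facts about Bruhat order \cite[Theorem 2.2.2 and Proposition 2.2.7]{BB}.
\begin{itemize}
\item \emph{Subword property.} Given a reduced word for $b$, the elements $a\leq b$ are the products of its subwords.
\item \emph{Lifting property.} If $a\leq b$ and $s\in S$ satisfies $a<as$ and $bs<b$, then $a\leq bs$ and $as\leq b$. The same holds with $s$ acting on the left.
\end{itemize}

The first lemma is standard; compare \cite[Lemma 1]{He} and \cite[Lemma 3.4]{KM}.

\begin{lemma}\label{lift-lem}
Let $a,b,w\in W$ and $s\in S$.
\begin{enumerate}
\item[(a)] We have $a\leq b\circ s\Leftrightarrow\min(a,as)\leq b$, and $a\leq s\circ b\Leftrightarrow\min(a,sa)\leq b$.
\item[(b)] If $a\leq b$ then $aw\leq b\circ w$ and $wa\leq w\circ b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it is enough to treat multiplication on the right. Write $\{a,as\}=\{a_0<a_1\}$ and $\{b,bs\}=\{b_0<b_1\}$. The inequalities to be compared are $a\leq b_1$ and $a_0\leq b$. Either one implies $a_0\leq b_1$. Lifting then gives $a_1\leq b_1$ and $a_0\leq b_0$, so both hold. This proves (a). In particular $a\leq b$ implies $as\leq b\circ s$, and (b) follows by applying this along a reduced word for $w$.
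\end{proof}

For $x\in\I_*$ and $s\in S$ we have $\overline{xs}=s^*x$, so $xs<x$ if and only if $s^*x<x$. When these inequalities hold, $x\dact s=x$. Consequently, if $z=x\dact s$ differs from $x$, then $x<xs\leq z$ and
\begin{equation}\label{step-eq}
z=e^*xs\quad\text{and}\quad\ell(z)=\ell(e)+\ell(x)+1\qquad\text{for some }e\in\{1,s\}.
\end{equation}
The next lemma reverses this step. It is a form of \cite[Lemma 3.4]{H2}.

\begin{lemma}\label{down-lem}
Let $y\in\I_*$ and $s\in S$. Put $y'=\min(y,ys)$ and $y''=\min(y',s^*y')$. Then $y''\in\I_*$. If $ys>y$ then $y''=y$, and if $ys<y$ then $y''<y=y''\dact s$.
\end{lemma}

\begin{proof}
If $ys>y$ then $s^*y>y$, so $y''=y$. Assume $ys<y$, so that also $s^*\circ y=y$. If $s^*ys<ys$, then $y''=s^*ys\in\I_*$ and $y''\dact s=ys\circ s=y$. Otherwise $s^*ys$ has the same length as $y$, and $s^*ys\leq s^*\circ y=y$ by Lemma~\ref{lift-lem}(b). Hence $s^*ys=y$. In this case $y''=ys=s^*y=\overline{y''}$ and $y''\dact s=s^*\circ y=y$.
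\end{proof}

By induction on length, every $y\in\I_*$ therefore has an involution word. Appending a reduced word for $w$ to an involution word of $x$ shows that
\begin{equation}\label{tri-eq}
\ellhat(x\dact w)\leq\ellhat(x)+\ell(w)\qquad\text{for }x\in\I_*,\ w\in W.
\end{equation}
The last lemma is due to Hultman \cite[Theorem 4.8]{H1}, \cite[Theorem 2.8]{H3}, following \cite{RS} in the finite case.

\begin{lemma}\label{rank-lem}
If $y,z\in\I_*$ and $y<z$, then $\ellhat(y)<\ellhat(z)$.
\end{lemma}

\begin{proof}
Say that $(s_1,\dots,s_k)$ \emph{produces} $1\dact s_1\dact\cdots\dact s_k$. We claim that if this word produces $z$, then each twisted involution $y\leq z$ is produced by a subword. This is clear for $k=0$. For $k>0$, put $s=s_k$ and let $x$ be produced by $(s_1,\dots,s_{k-1})$, so that $y\leq s^*\circ x\circ s$. Two uses of Lemma~\ref{lift-lem}(a) give $y''\leq x$, in the notation of Lemma~\ref{down-lem}. By induction, a subword of $(s_1,\dots,s_{k-1})$ produces $y''$. The claim follows because $y$ is $y''$ or $y''\dact s$.

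Now apply the claim to an involution word of $z$. If $y\neq z$, the subword must be proper.
\end{proof}

\section{Atoms and Bruhat order}\label{bruhat-sect}

We first check that atoms satisfy the conditions in Theorem~\ref{main-thm}(b). This direction is known \cite[Proposition 4.5]{HMP}. We read it off from a factorization of $y$ that also appears in the proof of \cite[Proposition 4.6]{HMP}.

\begin{lemma}\label{atom-lem}
If $w\in\cA_*(x,y)$ then $\ell(w)=\ellhat(y)-\ellhat(x)$ and $w^*y\leq xw$.
\end{lemma}

\begin{proof}
Let $w=s_1\cdots s_k$ be reduced, and put $y_0=x$ and $y_i=y_{i-1}\dact s_i$. If $y_i=y_{i-1}$ for some $i$, then the Demazure product of the other $k-1$ letters would carry $x$ to $y$, contrary to the minimality of $w$. Hence
\begin{equation}\label{chain-eq}
x=y_0<y_1<\dots<y_k=y.
\end{equation}
By Lemma~\ref{rank-lem} and \eqref{tri-eq}, each step raises $\ellhat$ by exactly one. This is the first assertion.

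Applying \eqref{step-eq} at each step gives $y=\overline vxw$, where $v=e_1\cdots e_k$ with $e_i\in\{1,s_i\}$. It also shows that the lengths in this product add, so $\ell(xw)=\ell(x)+\ell(w)$. Since $y=\overline y=\overline wxv$, we have $w^*y=xv$, and $xv\leq xw$ by the subword property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Suppose $w^*y\leq xw$. By Lemma~\ref{lift-lem}(b) we have $xw\leq x\circ w$, and a second use of that lemma gives
\[ y=\overline w\,(w^*y)\leq\overline w\circ x\circ w=x\dact w. \]
Lemma~\ref{rank-lem} and \eqref{tri-eq} now yield
\[ \ellhat(y)\leq\ellhat(x\dact w)\leq\ellhat(x)+\ell(w), \]
where the first inequality is strict unless $y=x\dact w$. This proves (a). It also shows that if $\ell(w)=\ellhat(y)-\ellhat(x)$, then $x\dact w=y$. By \eqref{tri-eq} no shorter element carries $x$ to $y$, so $w\in\cA_*(x,y)$. The converse in (b) is Lemma~\ref{atom-lem}.
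\end{proof}

\section{Relative atoms in type $A$}\label{typeA-sect}

Now let $W=S_n$, generated by the adjacent transpositions, and let $*=\mathrm{id}$. We drop $*$ from the notation. For an involution $y$, let $\Cyc(y)$ be the set of pairs $(a,b)$ with $a\leq b=y(a)$. We call the pairs with $a<b$ the \emph{arcs} of $y$, and write $\kappa(y)$ for their number.

The following is \cite[Theorem 5.11]{HMP}, with the last two conditions of that statement merged into one. It is the explicit form of \cite[Theorem 5.10]{HMP}, and it extends results of Can, Joyce, and Wyser \cite{CJ,CJW}.

\begin{theorem}[Hamaker, Marberg, and Pawlowski \cite{HMP}]\label{typeA-thm}
Let $x,y\in S_n$ be involutions. A permutation $w$ lies in $\cA(x,y)$ exactly when all $(a,b),(a',b')\in\Cyc(y)$ satisfy these conditions:
\begin{enumerate}
\item[(1)] The pair $(w(a),w(b))$ is an arc of $x$ if $w(a)<w(b)$, while $x$ fixes $w(a)$ and $w(b)$ if $w(a)\geq w(b)$.
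\item[(2)] If $b<a'$, then $\max(w(a),w(b))<\min(w(a'),w(b'))$.
\item[(3)] If $a<a'<b<b'$, then $w$ inverts none of the pairs $(a,a')$, $(a,b')$, $(b,b')$.
\item[(4)] If $a<a'\leq b'<b$, then no $t\in\{a',b'\}$ has $w(b)<w(t)<w(a)$, and at least one of $w(a)$, $w(b)$ lies outside the set $\{j:w(a')<j<w(b')\}$ or has the property that the other does.
\end{enumerate}
\end{theorem}

The second clause of (4) says simply that $w(a')<w(a)<w(b')$ and $w(a')<w(b)<w(b')$ do not both hold.

Let $w\push y$ be the involution whose arcs are the pairs $(w(a),w(b))$, where $(a,b)$ runs over the arcs of $y$ with $w(a)<w(b)$. Condition (1) then reads $x=w\push y$. We will show that, given (1), the other conditions are equivalent to a single equation between lengths. The formula in part (a) below is Incitti's \cite{Incitti}.

\begin{lemma}\label{push-lem}
Let $x,y\in S_n$ be involutions and let $w\in S_n$.
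\begin{enumerate}
\item[(a)] We have $2\ellhat(y)=\ell(y)+\kappa(y)$.
\item[(b)] We have $w\in\cA(x,y)$ if and only if $x=w\push y$ and $\ell(w)=\ellhat(y)-\ellhat(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one step $z=p\dact s\neq p$, where $p$ is an involution and $s=(i,i+1)$. By \eqref{step-eq} there are two cases.
\begin{itemize}
\item Suppose $z=ps$ and $\ell(z)=\ell(p)+1$. Then $s$ commutes with $p$ and $p(i)<p(i+1)$. So $p$ fixes $i$ and $i+1$, and $z$ is obtained by adding the arc $(i,i+1)$.
\item Suppose $z=sps$ and $\ell(z)=\ell(p)+2$. Then $s$ does not commute with $z$, so $(i,i+1)$ is not an arc of $z$. Hence $s$ maps the arcs of $z$ to those of $p$ without reversing any.
\end{itemize}
In both cases $p=s\push z$, and $\ell+\kappa$ increases by $2$ from $p$ to $z$. Following an involution word of $y$ proves (a).

Let $w\in\cA(x,y)$. In the chain \eqref{chain-eq} we have $y_{i-1}=s_i\push y_i$. If $su>u$, then every pair inverted by $u$ is inverted by $su$, so $s\push(u\push y)=(su)\push y$. Since $s_1\cdots s_k$ is reduced, it follows that $x=w\push y$. The length equation holds by Lemma~\ref{atom-lem}.

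Conversely, suppose $x=w\push y$. The permutations $wy$ and $xw$ agree except at the endpoints of the arcs $(a,b)$ of $y$ with $w(a)>w(b)$. In positions $a$ and $b$, the first has the increasing values $w(b),w(a)$ and the second has the decreasing values $w(a),w(b)$. Exchanging an increasing pair of values moves up in Bruhat order, and the arcs are disjoint, so $wy\leq xw$. If the length equation also holds, then $w\in\cA(x,y)$ by Theorem~\ref{main-thm}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typeA-thm}]
By Lemma~\ref{push-lem}(b), we may assume $x=w\push y$. We must show that (2)--(4) hold if and only if $\ell(w)+\ellhat(x)-\ellhat(y)=0$.

For disjoint sets $P$ and $Q$, let $\inv_u(P,Q)$ count the inversions of $u$ with one position in each set. To distinct cycles $C=\{a,b\}$ and $C'=\{a',b'\}$ of $y$, labeled so that $a\leq b$, $a'\leq b'$, and $a<a'$, attach the numbers
\[ I=\inv_w(C,C'),\qquad X=\tfrac12\inv_x(wC,wC'),\qquad Y=\tfrac12\inv_y(C,C'),\qquad D=I+X-Y. \]
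Between two cycles of an involution there are four inversions if they are nested arcs, two if they are crossing arcs or an arc and a fixed point beneath it, and none otherwise. This rule determines $X$ and $Y$.

By Lemma~\ref{push-lem}(a), twice the quantity of interest is $2\ell(w)+\ell(x)+\kappa(x)-\ell(y)-\kappa(y)$. A single arc of $y$ contributes $2+0+0-1-1=0$ to this sum if $w$ reverses it, and $0+1+1-1-1=0$ if not. Only the inversions between distinct cycles remain, so
\[ \ell(w)+\ellhat(x)-\ellhat(y)=\sum_{\{C,C'\}}D. \]
It now suffices to check that each $D$ is nonnegative, and vanishes exactly when the relevant condition holds.

\medskip\noindent\emph{Case $b<a'$.} Here $Y=0$. Condition (2) says that $I=0$, and this forces $X=0$.

\medskip\noindent\emph{Case $a<a'<b<b'$.} Here $Y=1$, and (3) says that $(a',b)$ is the only pair between $C$ and $C'$ that $w$ may invert. If $I\geq2$, then $D>0$ and (3) fails. If $I=0$, then the two arcs survive and still cross, so $X=1$ and $D=0$.

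If $I=1$, then $D=X$. The inverted pair is not $(a,b')$, as we would then have $w(a)<w(a')<w(b)<w(b')$. If it is $(a,a')$ or $(b,b')$, then one of $wC$ and $wC'$ is an arc of $x$ over both points of the other, so $X=2$. If it is $(a',b)$, then $wC$ lies entirely to the left of $wC'$, so $X=0$.

\medskip\noindent\emph{Case $a<a'\leq b'<b$.} Here $Y=|C'|$. Let $m$ be the number of points of $wC'$ between $w(a)$ and $w(b)$. Then $I=Y-m$ if $w(a)<w(b)$, and $I=Y+m$ otherwise.

If $m>0$ and $w(a)<w(b)$, then $X=m$, so $D=0$, and (4) holds. If $m>0$ and $w(b)<w(a)$, then $D>0$ and the first clause of (4) fails. If $m=0$, then the first clause holds and $D=X$. In this situation $X>0$ exactly when $(w(a'),w(b'))$ is an arc of $x$ over both $w(a)$ and $w(b)$, which is what the second clause forbids.
\end{proof}

\end{document}
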